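# Local-to-global rigidity of nonisotrivial Lagrangian fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hwang and Zhong proved that a section-preserving symplectic isomorphism between germs of fibres of nonisotrivial elliptic K3 surfaces comes from a common quotient of the two surfaces. We prove this in every dimension, for Lagrangian fibrations of projective primitive symplectic varieties. We also obtain rigidity from a much weaker hypothesis. Every local holomorphic isometry between the special Kähler metrics on the bases is a branch of a finite algebraic correspondence. For hyperkähler manifolds whose fibrations are semistable in codimension one, it extends to an isomorphism of the bases. A nonisotrivial elliptic K3 surface of Picard number at most 9 is determined by an arbitrarily small oriented piece of its base metric.

## 1. Introduction

### 1.1. Previous results

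Hwang and Zhong [HZ] study nonisotrivial elliptic surfaces with a section and a holomorphic symplectic form. They prove the following.

- Such a surface has a universal quotient, its *symplecto-elliptic reduction* [HZ, Theorem 1.7].
- For K3 surfaces, a section-preserving symplectic isomorphism over open subsets of the bases identifies the reductions. It extends globally if both surfaces are reduced [HZ, Theorem 1.12].
- A K3 surface of Picard number at most 9 is reduced [HZ, Theorem 1.14].

The base of an elliptic K3 surface carries a metric, the collapsed limit of Ricci-flat metrics. Hashimoto and Ueda [HU] recover a general elliptic K3 surface from this metric, up to complex conjugation. Ouyang [Ou] counts the elliptic K3 surfaces with a given metric. Both use the metric on the whole sphere.

I know of no earlier version of the theorems of [HZ] in higher dimension, or for local isometries in any dimension.

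### 1.2. Setting

Let $X$ be a normal complex projective variety of dimension $2n$, with a symplectic form $\sigma$ on $X_{\rm reg}$ that extends to a resolution. Assume the resolution has $h^{1,0}=0$ and $h^{2,0}=1$. Projective hyperkähler manifolds are examples. A *Lagrangian fibration* is a surjective morphism $f:X\to B$ with connected fibres, where $X$ is as above, $B$ is normal and projective, and $0<\dim B<2n$. Its general fibre is a Lagrangian abelian variety.

Let $U\subset B_{\rm reg}$ be the open set over which $f$ is smooth. On $U$, put $V=R^1f_*\mathbb C$ and $\mathcal V=V\otimes\mathcal O_U$, with connection $\nabla$ and Hodge bundle $F\subset\mathcal V$. Contraction with $\sigma$ gives an isomorphism
$$\theta:T_U\to F .$$

A flat family of cycles $\gamma\in H_1(X_b,\mathbb Z)$ gives a closed holomorphic 1-form $\alpha_\gamma=\langle\gamma,\theta\rangle$. These *period forms* make up a local system of lattices $\Lambda\subset\Omega^1_U$. For $K=\mathbb Z,\mathbb Q,\mathbb C$, let $\Lambda_K$ be its $K$-span in the sheaf $\Omega_U^1$.

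Let $\kappa$ be a Fubini–Study form on $X$, and put
$$Q(u,u')=\int_{X_b}u\wedge u'\wedge\kappa^{n-1},\qquad h(u,u')=iQ(u,\overline{u'}).$$
The *special Kähler metric* $\omega$ on $U$ is given by $|v|_\omega^2=h(\theta v,\theta v)$.

**Definition.** Given two Lagrangian fibrations, a *$K$-equivalence* is a biholomorphism $\phi:O_1\to O_2$ between nonempty connected open sets $O_i\subset U_i$ such that $\phi^*\Lambda_{2,K}=\Lambda_{1,K}$.

If $\phi$ lifts to a symplectic biholomorphism $f_1^{-1}(O_1)\to f_2^{-1}(O_2)$, it is a $\mathbb Z$-equivalence. For nonisotrivial fibrations, every holomorphic isometry is a $\mathbb C$-equivalence (Lemma 2.2). Germs at singular fibres are covered too: restrict to the smooth fibres, and extend the resulting identities by continuity.

An *isogeny* from $f$ to $f'$ is a finite surjection $\xi:B\to B'$ together with a dominant rational map $\Xi:X\dashrightarrow X'$ over it. If rational sections are given, the isogeny is *strict* when $\Xi$ respects them, satisfies $\Xi^*\sigma'=\sigma$, and is an isomorphism on general fibres. For K3 surfaces, strict isogenies are the isogenies of [HZ].

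### 1.3. New results

**From now on, all fibrations are nonisotrivial.**

**Theorem A.** Given $f_1$ and $f_2$, there are finitely many irreducible subvarieties $R\subset B_1\times B_2$, each finite and surjective over both factors, such that the graph of every $\mathbb C$-equivalence $\phi$ lies in one of them. The fibres over $b$ and $\phi(b)$ are isogenous. In particular, this holds for every local holomorphic isometry.

**Theorem B.**

1. Every $f$ with a rational section has a strict isogeny $(\xi,\Xi)$ to a Lagrangian fibration $\hat f:\hat X\to\hat B$, its *reduction*, which factors uniquely through every strict isogeny with source $f$.
2. Let $\Phi:f_1^{-1}(O_1)\to f_2^{-1}(O_2)$ be a symplectic biholomorphism over $\phi$ that respects given rational sections. Then there is a birational strict isogeny $(\hat\phi,\hat\Phi):\hat f_1\to\hat f_2$ with $\hat\phi\,\xi_1=\xi_2\phi$ and $\hat\Phi\,\Xi_1=\Xi_2\Phi$.
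3. For fixed $f_1$, only finitely many $f_2$ with base $\mathbb P^n$ admit such a $\Phi$, up to birational strict isogeny.
4. Without assuming sections, let $\phi$ be a $\mathbb Q$-equivalence. Then $f_1$ and $f_2$ have isogenies $(\xi_i,\Xi_i)$ to a common Lagrangian fibration, with $\xi_1=\xi_2\phi$.

Call $f$ *semistable in codimension one* if the local monodromy of $V$ around every prime divisor of $B$ is unipotent. By the Picard–Lefschetz formula, this holds for Beauville–Mukai systems of very ample linear systems on K3 surfaces, and for intermediate Jacobian fibrations of smooth cubic fourfolds.

**Theorem C.** Let $f_1,f_2$ be semistable in codimension one. Assume each $(B_i)_{\rm reg}$ is simply connected, which is automatic if $X_i$ is a hyperkähler manifold. Then every $\mathbb C$-equivalence extends to an isomorphism $\phi:B_1\to B_2$, and $\phi^*\Lambda_{2,\mathbb Q}=c\Lambda_{1,\mathbb Q}$ for some $c\in\mathbb C^*$. Every $\Phi$ as in Theorem B(2) extends to a birational map $X_1\dashrightarrow X_2$.

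**Theorem D.** Let $f_i:X_i\to\mathbb P^1$ be elliptic K3 surfaces with sections. Let $\phi$ be a $\mathbb C$-equivalence, for example an orientation-preserving local isometry.

1. There are isogenies $(\xi_i,\Xi_i)$ to a common elliptic K3 surface, with $\xi_1=\xi_2\phi$ and $\deg\xi_i\le24$. The bound is sharp.
2. For fixed $f_1$, only finitely many elliptic surfaces $f_2$ admit such a $\phi$, up to isomorphism.
3. Suppose that $\rho(X_1)\le9$, or that $f_1$ has 24 nodal fibres and $f_2$ is semistable. Then $\phi$ is induced by an isomorphism of elliptic surfaces $X_1\to X_2$.

For $n=1$, Theorem B(1),(2) recovers [HZ, Theorem 1.12] and the compact case of [HZ, Theorem 1.7]. We do not treat noncompact surfaces. Theorems A, C and D go beyond [HZ] already for K3 surfaces. Note that Theorem C does not assume reducedness.

Nonisotriviality is necessary in Theorem A. For ${\rm Kum}(E\times E')\to E/\pm1$, every translation of $E$ gives $\mathbb Z$-equivalences.

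## 2. Period forms

We use the following known facts.

**(F1)** We have $\dim B=n$, and all fibres have pure dimension $n$. The general fibre is a Lagrangian abelian variety contained in $X_{\rm reg}$. This is due to Matsushita, and in this generality to Schwald [Sw, Theorem 3].

**(F2)** The class of $\sigma$ on a resolution is pulled back from $H^2(X,\mathbb C)$ [Sw, §2.4].

**(F3)** Every monodromy-invariant alternating form on $V$ is a multiple of $Q$. This is due to Matsushita and Voisin; see [Ba, proof of Lemma 5], which includes singular $X$.

**(F4)** Over a smooth quasi-projective base:

- a polarizable complex variation of Hodge structure is a direct sum of subvariations with irreducible local systems [De2, Proposition 1.13];
- the Hodge components of a global flat section are flat [Sc, Theorem 7.22];
- polarizable families of complex tori, and their homomorphisms, are algebraic [De1, 4.4.3].

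**(F5)** The family $f^{-1}(U)$ is a torsor under its Albanese scheme $A=T^*U/\Lambda$. A local Lagrangian section identifies $\sigma$ with the standard symplectic form $\sigma_A$, with a fixed sign convention. This is the action–angle theorem [GS, §44].

The objects $\mathcal V,\nabla,F,\theta$ are algebraic. Since $d\sigma=0$, the $\mathcal V$-valued 1-form $\theta$ is $\nabla$-closed.

The next proof uses the cubic of Donagi and Markman [DM]. I do not claim the statement as new: I recall that irreducibility was also obtained by Varvak (see [Va] for related results).

**Lemma 2.1.** The local system $V$ is irreducible. Consequently, no nonzero flat section lies in $F$ over a nonempty open set, and $V^*\to\Lambda_{\mathbb C}$, $\gamma\mapsto\alpha_\gamma$, is an isomorphism.

*Proof.* The tensor $C(u,v,w)=Q(\nabla_u\theta(v),\theta(w))$ is symmetric, because $F$ is isotropic and $\theta$ is closed. It vanishes identically only if $F$ is flat, that is, only if $f$ is isotrivial.

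Suppose $V$ is reducible. By (F4), $V=W\oplus W'$ with nonzero complex subvariations. The form $Q({\rm pr}_W\cdot,{\rm pr}_W\cdot)$ is invariant and degenerate, so it is zero by (F3). Thus $W$ is isotropic, and so is $W'$.

Through $\theta$, the decomposition of $F$ splits $T_U$ into two summands. We have $C(u,v,w)=0$ whenever $v,w$ lie in the same summand. Among three vectors taken from the summands, two lie in the same one. By symmetry $C=0$, a contradiction.

By the identity theorem, the flat sections lying in $F$ form a sub-local system of $V$, and the $\gamma$ with $\alpha_\gamma=0$ form a sub-local system of $V^*$. Both are proper, hence zero. ∎

**Lemma 2.2.** A biholomorphism $\phi:O_1\to O_2$ with $\phi^*\omega_2=c\,\omega_1$, for a constant $c>0$, is a $\mathbb C$-equivalence.

*Proof.* We use Calabi's rigidity argument [Ca]. Work locally. Let $\alpha_j$ and $\alpha'_j$, for $1\le j\le 2n$, be the components of $\theta_1$ and $\phi^*\theta_2$ in flat frames. Polarizing the equality of metrics gives
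$$c\sum h_{jk}\,\alpha_j(x)\otimes\overline{\alpha_k(y)}=\sum h'_{jk}\,\alpha'_j(x)\otimes\overline{\alpha'_k(y)}$$
for all $x,y$, with constant invertible matrices $(h_{jk})$ and $(h'_{jk})$.

Evaluate the second factor on all tangent vectors at all points $y$. The $\alpha_k$ are linearly independent over $\mathbb C$ by Lemma 2.1, so the resulting 1-forms in $x$ span $\Lambda_{1,\mathbb C}$. The right side shows in the same way that they span $\phi^*\Lambda_{2,\mathbb C}$. ∎

**Lemma 2.3.** The class $[\theta]\in H^1(U,V)$ is nonzero.

*Proof.* The class $[\sigma]\in H^2(f^{-1}(U),\mathbb C)$ vanishes on the fibres. Its Leray component in $H^1(U,V)$ is $\pm[\theta]$. If this component vanishes, then $[\sigma]\in f^*H^2(U,\mathbb C)$.

The map $f^*$ is strict for the Hodge filtration. So $[\sigma]=f^*[\beta]$ for a logarithmic 2-form $\beta$ on a normal crossing compactification of $U$. Logarithmic forms inject into cohomology [De1, §3.2]. Hence $\sigma=f^*\beta$, contradicting nondegeneracy. ∎

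**Proposition 2.4.** A local holomorphic vector field $v$ on $U$ whose Lie derivative preserves $\Lambda_{\mathbb C}$ is zero.

*Proof.* Let $V_0$ be the space of flat sections on the universal cover $\tilde U$. Choose $\nu:\tilde U\to V_0$ with $d\nu=\theta$. It is an immersion, and it is equivariant for an affine action of $\pi_1(U)$ whose linear part is the monodromy. Let $G\subset{\rm Aff}(V_0)$ be the Zariski closure of the image of $\pi_1(U)$.

We claim that $G$ contains all translations. Its translations form a monodromy-invariant linear subspace, which is $0$ or $V_0$. If it is $0$, then $G$ has a faithful irreducible linear representation. So $G$ is reductive and fixes a point $o\in V_0$. Then $\nu-o$ descends to a section of $\mathcal V$ with covariant derivative $\theta$. This contradicts Lemma 2.3 and proves the claim.

Let $\mathfrak h$ be the space of affine vector fields $z\mapsto Lz+a$ on $V_0$ such that
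$$L\nu(x)+a\in F_x\qquad\text{for all }x\in\tilde U.$$
It is invariant under $\pi_1(U)$, hence under $G$. If $Lz+a$ lies in $\mathfrak h$, translating by $w$ and subtracting shows that the constant field $Lw$ lies in $\mathfrak h$. By Lemma 2.1, $\mathfrak h$ contains no nonzero constant field. So $L=0$, and then $a=0$. Thus $\mathfrak h=0$.

The hypothesis on $v$ says that $d(v\nu)=L\,d\nu$ for a constant $L$. So $v\nu=L\nu+a$ on an open set. Here $v\nu=\theta(v)$ takes values in $F$. By the identity theorem, $Lz+a$ lies in $\mathfrak h$. Hence $\theta(v)=0$, and $v=0$. ∎

## 3. Two estimates for the metric

Let $\eta$ be a Fubini–Study form on $B$. Estimates of the following kind are familiar from the theory of collapsing Ricci-flat metrics. We give direct proofs that allow $X$ to be singular.

**Lemma 3.1.** There is $c>0$ with $\omega\ge c\eta$ on $U$.

*Proof.* Let $z$ be a regular function on an open set $B'\subset B$, and let $H$ be the Hamiltonian vector field of $z\circ f$. Applying $H$ to local ambient coordinates of $X$ gives holomorphic functions on the smooth locus. These extend across $X_{\rm sing}$ by normality. Thus $|H|_\kappa$ is bounded over compact subsets of $B'$.

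On a smooth fibre $X_b$, the field $H$ is vertical, and $dz(v)=\pm\theta(v)(H)$ for $v\in T_bU$. So $|dz(v)|\le C|\theta(v)|_\kappa$ at every point of $X_b$. Square this inequality and integrate over $X_b$, whose volume is independent of $b$. We get $|dz(v)|\le C'|v|_\omega$, uniformly over compact subsets of $B'$. Apply this to the coordinates of finitely many affine charts. ∎

**Lemma 3.2.** Let $p:M\to B$ be a generically finite surjection from a smooth projective variety. The form $p^*\omega$ has locally integrable coefficients on $M$ and defines a closed positive current $\omega_M$. Moreover:

1. $[\omega_M]\cdot\Gamma=0$ for every irreducible curve $\Gamma$ contracted by $p$;
2. all Lelong numbers of $\omega_M$ vanish.

*Proof.* Let $W$ resolve the main component of $X\times_BM$, without changing it over a dense open subset of $M$. Write $q:W\to X$ and $\pi:W\to M$ for the projections. Then
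$$\Theta=q^*\sigma\wedge\overline{q^*\sigma}\wedge q^*\kappa^{n-1}$$
is a smooth closed $(n+1,n+1)$-form on $W$.

The current $\pi_*\Theta$ is closed and of order zero. It has no mass on proper subvarieties, since their preimages have measure zero. Fibre integration shows that it is a positive constant multiple of $p^*\omega$ on a dense Zariski-open set. This proves the first assertion.

For (1), the pullback by $\pi$ of the cohomology class of $\Gamma$ is supported on $\pi^{-1}(\Gamma)$. It is therefore dual to a class coming from $H_{2n+2}(\pi^{-1}(\Gamma))$. By (F2), $[\Theta]$ is pulled back from $H^{2n+2}(X,\mathbb C)$. But $q$ maps $\pi^{-1}(\Gamma)$ into one fibre of $f$, and that fibre has $H^{2n+2}=0$ by (F1). So the pairing vanishes.

For (2), the case $n=1$ follows from integrability. For $n\ge2$, let $\beta:M'\to M$ be the blow-up of a point with Lelong number $\lambda$, and let $E$ be the exceptional divisor. Since $\omega_{M'}$ has no mass on $E$,
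$$\beta^*\omega_M=\omega_{M'}+\lambda[E].$$
Intersect with a line in $E$ and apply (1) on $M'$. This gives $\lambda=0$. ∎

## 4. Proof of Theorem A

The first two steps follow the idea of Cartan's equivalence method, as used by Gromov for rigid geometric structures.

**Step 1: an algebraic foliation.** Let $P\to U_1\times U_2$ be the algebraic bundle of linear isomorphisms $g:\mathcal V_{1,b_1}\to\mathcal V_{2,b_2}$. It carries an algebraic flat connection. By Lemma 2.1, a $\mathbb C$-equivalence $\phi$ determines a unique flat isomorphism $g:V_1\to\phi^*V_2$ with
$$\phi^*\theta_2=g\,\theta_1. \tag{1}$$
Let $M_\phi\subset P$ be the $n$-dimensional submanifold $\{(b,\phi(b),g(b))\}$. Let $S$ be the union of all the $M_\phi$, and let $Z$ be the Zariski closure of $S$ in $P$.

The closed condition $gF_1=F_2$ holds on $Z$. Consider the horizontal tangent vectors whose projection $(v_1,v_2)$ satisfies $\theta_2(v_2)=g\theta_1(v_1)$. They form an algebraic subbundle $\mathcal D\subset TP|_Z$ of rank $n$, which projects isomorphically to each $T_{U_i}$. Each $M_\phi$ is an integral manifold of $\mathcal D$. Conversely, every $n$-dimensional integral manifold is locally some $M_\phi$.

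At points of $S\cap Z_{\rm reg}$, the bundle $\mathcal D$ is tangent to $Z$. These points are Zariski dense, so $\mathcal D\subset TZ_{\rm reg}$ everywhere. The Frobenius tensor $\bigwedge^2\mathcal D\to TZ_{\rm reg}/\mathcal D$ is algebraic and vanishes at the same points. So $\mathcal D$ is a foliation of $Z_{\rm reg}$.

**Step 2: $Z$ has pure dimension $n$.** The map $Z_{\rm reg}\to U_1$ is a submersion. Suppose a component has dimension greater than $n$. Choose an immersed holomorphic arc $z_s$ in a fibre of this submersion. The local leaves through $z_s$ give solutions $(\phi_s,g_s)$ of (1) on a fixed neighbourhood, depending holomorphically on $s$.

The vector field $\frac{d}{ds}\big|_{s=0}\phi_0^{-1}\phi_s$ preserves $\Lambda_{1,\mathbb C}$. By Proposition 2.4, $\dot\phi_0=0$. Differentiating (1) in flat frames then gives $\dot g_0\theta_1=0$, so $\dot g_0=0$ by Lemma 2.1. Thus $\dot z_0=0$, a contradiction.

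It follows that each of the finitely many connected components $Z^\circ$ of $Z_{\rm reg}$ is étale over $U_1$ and $U_2$. Let $R\subset B_1\times B_2$ be the closure of the image of $Z^\circ$. Each $M_\phi$ is a connected manifold, so it lies in one irreducible component of $Z$. Thus the graph of $\phi$ lies in one of these $R$. Conversely, a dense Zariski-open subset of each $R$ is locally the graph of a $\mathbb C$-equivalence. We write $p_i$ for the projections to $B_i$.

**Step 3: comparison of the metrics.** Consider any flat homomorphism $p_1^*V_1\to p_2^*V_2$ on $Z^\circ$. Its Hodge components are flat by (F4). The components of types $(1,-1)$ and $(-1,1)$ have images in $F_2$ and $\overline{F_2}$ respectively. They vanish by Lemma 2.1. So every flat homomorphism preserves the Hodge decompositions.

The space of flat homomorphisms is defined over $\mathbb Q$ and contains the isomorphism $g$. It therefore contains a rational isomorphism, and corresponding fibres are isogenous. This holds at every point of $M_\phi$, by local extension across $M_\phi\cap Z_{\rm sing}$: both local systems are defined there, and preservation of $F$ is a closed condition.

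Let $g^\dagger$ be the adjoint of $g$ for the flat Hermitian forms $h_1,h_2$. Then $g^\dagger g$ is flat, so its eigenvalues are constant. It preserves $F_1$, and it is positive and self-adjoint there. By (1), there is a constant $C$ such that on $Z^\circ$
$$C^{-1}p_1^*\omega_1\le p_2^*\omega_2\le C\,p_1^*\omega_1. \tag{2}$$

**Step 4: finiteness.** Let $M\to R$ be a projective resolution, and let $\omega_M$ be the current of Lemma 3.2 for $p_1$. By (2) and Lemma 3.1, the closed current $\omega_M-c\,p_2^*\eta_2$ is positive for some $c>0$. Its Lelong numbers vanish.

A closed positive $(1,1)$-current with zero Lelong numbers has nef class [Dm, Corollary 6.4]. If $p_1$ contracts an irreducible curve $\Gamma\subset M$, Lemma 3.2(1) therefore gives
$$-c\,[p_2^*\eta_2]\cdot\Gamma\ge0 .$$
So $p_2$ also contracts $\Gamma$. Hence no fibre of $R\to B_1$ contains a curve, and $R\to B_1$ is finite. By symmetry, so is $R\to B_2$. ∎

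## 5. Proof of Theorem B

### 5.1. Compactifying a quotient

The use of minimal models to compactify Lagrangian fibrations follows an idea of Saccà [Sa].

**Lemma 5.1.** Let $\xi:B\to B'$ be a finite surjection onto a normal projective variety. Let $U'\subset B'_{\rm reg}$ be a dense Zariski-open set such that $\xi^{-1}(U')$ lies in $U$ and is étale over $U'$. Let $\Lambda'\subset\Omega^1_{U'}$ be a local system such that $\xi^*\Lambda'$ contains $\Lambda$ with finite index.

Then $A'=T^*U'/\Lambda'$, with its standard form $\sigma'$, extends to a Lagrangian fibration $f':X'\to B'$ with $X'$ terminal. There is an isogeny $(\xi,\Xi):f\to f'$. If $f$ has a rational section and $\xi^*\Lambda'=\Lambda$, the isogeny can be taken to be strict, with $\Xi$ the cotangent lift of $\xi$.

*Proof.* Sections of $\Lambda'$ are closed, so $\sigma'$ is well defined. Sum the Riemann forms over the fibres of $\xi$ and clear denominators. This polarizes $A'$. By (F4), $A'$ is an abelian scheme, and the natural map $A|_{\xi^{-1}(U')}\to A'$ is algebraic.

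*The map $\Xi$.* Choose an irreducible multisection $\Sigma\subset X$ of degree $m$, taking the rational section if one is given. The trace $\beta$ of $\sigma|_\Sigma$ is a holomorphic 2-form on a resolution of $B$. Its pullback to a resolution of $X$ is degenerate. Since $h^{2,0}=1$, we get $\beta=0$. In particular, a rational section is Lagrangian.

Define $\mu:X\dashrightarrow A$ by
$$\mu(x)=\sum_{y\in\Sigma\cap X_{f(x)}}(x-y).$$
In local action–angle coordinates, $\mu$ is multiplication by $m$ minus the sum of the branches of $\Sigma$. Hence $\mu^*\sigma_A=m\sigma-f^*\beta=m\sigma$. Composing with the map to $A'$ gives a generically finite dominant map $\Xi:X\dashrightarrow A'$ with $\Xi^*\sigma'=m\sigma$. In the last case of the lemma, it is the cotangent lift of $\xi$ and an isomorphism on general fibres.

*A smooth compactification.* Let $Y\to B'$ be a smooth projective compactification of $A'$. On a dense open set, $\sigma'$ equals the trace of $m\sigma/\deg\Xi$. So it extends holomorphically to $Y$. Pullback of forms is injective, so $h^{1,0}(Y)=0$ and $h^{2,0}(Y)=1$. The canonical divisor $E={\rm div}(\sigma'^n)$ is effective and does not dominate $B'$.

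We claim that every prime divisor $D'\subset B'$ is the image of a prime divisor of $Y$ not contained in $E$. Choose a prime divisor $D\subset X$ mapping onto $D'$. Its valuation restricts on $\mathbb C(Y)$ to $e\,w$, where $e\geq 1$ and $w$ is a normalized divisorial valuation. The ramification formula gives
$$1=1+{\rm ord}_D(\sigma^n)=e\,\bigl(1+{\rm ord}_w(\sigma'^n)\bigr).$$
Hence ${\rm ord}_w(\sigma'^n)=0$. A holomorphic top form on the smooth variety $Y$ vanishes along every exceptional divisor over $Y$. So $w$ is the valuation of a prime divisor on $Y$. This divisor maps onto $D'$ and is not contained in $E$, proving the claim.

*The minimal model.* The claim says that $E$ is *very exceptional* over $B'$. By [Bi, Theorem 3.4], if $K_Y\sim E\geq0$ with $E$ very exceptional, a $K_Y$-MMP over $B'$ with ample scaling terminates and contracts all of $E$. Let $X'$ be the result. It is terminal and projective, and it agrees with $Y$ over $U'$. The form $\sigma'^n$ has no zero divisor on $X'$, so $\sigma'$ is symplectic on $X'_{\rm reg}$. ∎

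### 5.2. The quotient of the base

Fix $K=\mathbb Z$ or $\mathbb Q$. We treat two cases together: one fibration, or two fibrations related by a $K$-equivalence. Put $B=\coprod B_i$ and $U=\coprod U_i$. For $b,b'\in U$, write $b\sim b'$ if some $K$-equivalence sends $b$ to $b'$. This is an equivalence relation.

Apply Section 4 to all ordered pairs $(f_i,f_j)$. Since $g$ is flat, the condition that it identify the $K$-structures is constant on each $Z^\circ$. Let $\mathcal R\subset B\times B$ be the union of the correspondences for which this condition holds. Each of its components is finite and surjective over a component of $B$, under either projection.

There is a dense Zariski-open set $B^0\subset U$ over which $\mathcal R$ is étale and the fibre $\mathcal R(b)$ is exactly the equivalence class of $b$. We form the quotient as in Kollár [Ko]. Sending $b\in B^0$ to the cycle $\mathcal R(b)$ defines a rational map
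$$\chi:B\dashrightarrow\coprod_d{\rm Sym}^dB .$$
Every point $(b,z)$ of the closure of its graph satisfies ${\rm Supp}\,z\subset\mathcal R(b)$. So this closure is finite and birational over the normal scheme $B$, and $\chi$ is a morphism. It is finite because $b\in{\rm Supp}\,\chi(b)$.

Let $\hat B$ be the normalization of $\chi(B)$, with induced map $\xi:B\to\hat B$. Every $K$-equivalence $\phi$ satisfies
$$\xi\circ\phi=\xi, \tag{3}$$
first at general points and then everywhere by continuity. In particular, $\hat B$ is irreducible in both cases. The general fibres of $\xi$ are the equivalence classes.

Choose a smooth dense Zariski-open set $\hat U\subset\hat B$ whose preimage lies in $B^0$ and is étale over it. For $y\in\hat U$, define a group of germs of 1-forms by
$$\hat\Lambda_y=\sum_{\xi(b)=y}\xi_*\Lambda_b .$$
By (3), all summands have the same $K$-span. So $\hat\Lambda$ is a local system of lattices, and $\xi^*\hat\Lambda$ contains $\Lambda$ with finite index. If $K=\mathbb Z$, then $\xi^*\hat\Lambda=\Lambda$.

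Lemma 5.1 now gives a Lagrangian fibration $\hat f:\hat X\to\hat B$ and isogenies from each $f_i$ to it. Any one of the compactifications serves for both $f_i$, since all contain $T^*\hat U/\hat\Lambda$.

### 5.3. Proof of (1), (2) and (4)

For (4), use two fibrations and $K=\mathbb Q$.

Define the reduction of $f$ by using one fibration and $K=\mathbb Z$. In the situation of (2), also perform the construction for the pair $(f_1,f_2)$ with $K=\mathbb Z$. The finite maps $B_i\to\hat B$ and $B_i\to\hat B_i$ have normal targets and the same general fibres. So $\hat B_1\cong\hat B\cong\hat B_2$, and these isomorphisms identify the lattices over a dense open set. This gives $(\hat\phi,\hat\Phi)$.

Equation (3) gives $\hat\phi\,\xi_1=\xi_2\phi$. In the action–angle coordinates given by the sections, the maps $\Phi,\hat\Phi,\Xi_1,\Xi_2$ are the cotangent lifts of their base maps. So $\hat\Phi\,\Xi_1=\Xi_2\Phi$, proving (2).

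For (1), let $(\psi,\Psi):f\to f'$ be a strict isogeny. Apply (2) to a local branch of it. This gives $\Xi=\hat\Phi^{-1}\Xi'\Psi$, and likewise on the bases. The factorization is unique because $\Psi$ is dominant.

### 5.4. Proof of (3)

Fix the reduction $\hat f$ of $f_1$, with its metric $\hat\omega$ on $\hat U$. By (2), $f_2$ is birationally the pullback of $\hat f$ along a finite map $\xi:\mathbb P^n\to\hat B$.

By (F3), $\xi^*\hat\omega$ is a constant multiple of $\omega_2$ on a dense open set. Lemma 3.1 and continuity give $\xi^*\hat\omega\ge c\eta$ on all of $\xi^{-1}(\hat U)$. Thus $\xi$ is étale over $\hat U$. Since $\pi_1(\hat U)$ is finitely generated, it suffices to bound $\deg\xi$.

The Ricci form of $\hat\omega$ is the Chern form of the Hodge bundle. It is a positive multiple of the pullback of the Siegel metric, so it is semipositive and not identically zero. Fix a very ample divisor $H$ on $\hat B$, and a general intersection curve $\Gamma$ of $n-1$ members of $|H|$, with
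$$\delta=\int_{\Gamma\cap\hat U}{\rm Ric}(\hat\omega)>0.$$

Write $\xi^*H=\mathcal O(k)$. Normalize $\eta$ to represent $c_1(\mathcal O(1))$, and normalize $dd^c$ so that ${\rm Ric}(\eta)=(n+1)\eta$. The function $u=\log(\eta^n/\xi^*\hat\omega^n)$ is bounded above, and
$$(n+1)\eta+dd^cu=\xi^*{\rm Ric}(\hat\omega)\ge0.$$
So $u$ extends as an $(n+1)\eta$-subharmonic function to the normalization of the curve $\xi^{-1}(\Gamma)$. This curve has degree at most $k^{n-1}$. Integrating gives
$$\delta\deg\xi\le(n+1)k^{n-1}.$$
Since $\deg\xi=k^n/H^n$, we obtain $k\le(n+1)H^n/\delta$. This bounds $\deg\xi$. ∎

## 6. Proof of Theorem C

If $X$ is a hyperkähler manifold, then $f^{-1}(B_{\rm sing})$ has codimension at least two by (F1). So $f^{-1}(B_{\rm reg})$ is simply connected. Since $f$ is proper with connected fibres, $B_{\rm reg}$ is simply connected too.

The next lemma is related to the local models of Hwang and Oguiso [HO]. It assumes only a condition on monodromy.

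**Lemma 6.1.** Suppose the local monodromy $T$ around a prime divisor $D\subset B$ is unipotent. Near a general point of $D$, there are holomorphic coordinates $z_1,\dots,z_n$ whose differentials are sections of $\Lambda_{\mathbb Q}$ off $D$.

*Proof.* Work in a polydisc with coordinates $(t,w)$, where $D=\{t=0\}$ and $f$ is smooth off $D$. The monodromy theorem in weight one gives $(T-1)^2=0$. So the image of $T-1$ is isotropic, with orthogonal complement $\ker(T-1)$. Choose a rational Lagrangian subspace between these two. Choose a symplectic basis $a_j,b_j$ of rational homology such that the $a_j$ span this subspace.

The forms $\alpha_j=\alpha_{a_j}$ are single-valued. By Riemann's bilinear relations they form a frame off $D$, and
$$\alpha_{b_j}=\sum_k\tau_{jk}\alpha_k,\qquad \omega=c\,i\sum_{j,k} Y_{jk}\,\alpha_j\wedge\bar\alpha_k,$$
where $c>0$, $\tau$ is symmetric, and $Y={\rm Im}\,\tau>0$. Monodromy adds a constant rational matrix to $\tau$, so $Y$ is single-valued.

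After shrinking the polydisc, we have
$$\varepsilon I\le Y\le C\bigl|\log|t|\bigr|\,I .$$
For the lower bound, apply the minimum principle on the punctured discs $\{w={\rm const}\}$ to the positive harmonic functions $x^{\mathsf T}Yx$, with $x$ a real unit vector. For the upper bound, choose an integer $m>0$ making each $\exp(2\pi i m\tau_{jj})$ single-valued. This function is bounded and nonzero off $D$, so it is a power of $t$ times a unit. This bounds the diagonal of $Y$, and hence $Y$.

By Lemma 3.2, $\omega$ is locally integrable. The lower bound on $Y$ shows that the $\alpha_j$ have $L^2$ coefficients. So they extend holomorphically across $D$.

Write $\alpha_1\wedge\dots\wedge\alpha_n=t^k\cdot(\text{unit})\,dt\wedge dw$, with $k\ge0$. Lemma 3.1 and the upper bound on $Y$ give $|t|^{2k}\bigl|\log|t|\bigr|^n\ge c'>0$. So $k=0$. The $\alpha_j$ are closed, and their primitives are the required coordinates. ∎

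*Proof of Theorem C.* Let $\bar R$ be the normalization of the correspondence containing the graph of $\phi$. Both maps $p_i:\bar R\to B_i$ are finite. On a dense Zariski-open set we have $p_1^*\Lambda_{1,\mathbb C}=p_2^*\Lambda_{2,\mathbb C}$.

Let $x$ be a general point of a prime divisor of $\bar R$. By finiteness, each $p_i(x)$ is a general point of a prime divisor of $B_i$. In local coordinates, $p_1(s,w)=(s^e,w)$. Put $\zeta(s,w)=(\exp(2\pi i/e)s,w)$.

Take coordinates $z_j$ at $p_2(x)$ from Lemma 6.1. Each $p_2^*dz_j$ is a single-valued section of $p_1^*\Lambda_{1,\mathbb C}$ on a punctured neighbourhood of $x$. The monodromy $T_1$ at $p_1(x)$ is unipotent, so $\ker(T_1^e-1)=\ker(T_1-1)$. Hence $p_2^*dz_j$ descends along $p_1$ and is $\zeta$-invariant.

Since $\zeta(x)=x$, the functions $z_j\circ p_2$ are also $\zeta$-invariant. So $(p_1,p_2)\circ\zeta=(p_1,p_2)$. The map $(p_1,p_2)$ is generically injective, so $e=1$.

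Thus $p_1$ is unramified in codimension one. By purity of the branch locus, it is étale over $(B_1)_{\rm reg}$. By simple connectedness it has degree one, so it is an isomorphism. The same holds for $p_2$, and $\phi$ extends to an isomorphism.

Pullback by $\phi$ now identifies the two irreducible complex local systems over a dense Zariski-open set. By Schur's lemma, their space of homomorphisms is a line, and it is defined over $\mathbb Q$. So $\phi^*$ is a scalar multiple of a rational isomorphism. This gives $\phi^*\Lambda_{2,\mathbb Q}=c\Lambda_{1,\mathbb Q}$.

Finally, suppose $\phi$ comes from $\Phi$ as in Theorem B(2). Then $\phi^*\Lambda_2=\Lambda_1$ on $U_1\cap\phi^{-1}(U_2)$, by analytic continuation. The cotangent lift of $\phi$ is an algebraic isomorphism of abelian schemes by (F4). It extends $\Phi$ by (F5). ∎

## 7. Proof of Theorem D

We use Kodaira's table of singular fibres and the Shioda–Tate formula; see [Mi]. The latter gives $\rho\ge2+r$, where $r$ is the sum over all fibres of the number of components minus one.

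**Lemma 7.1.** Suppose the generic fibre of a nonisotrivial elliptic K3 surface has an isogeny of prime degree $p$ over $\mathbb C(t)$. Then its functional invariant $J$ has a multiple pole, and $\rho\ge10$.

*Proof.* The map $J$ factors as a map $\mathbb P^1\to X_0(p)$, of some degree $d$, followed by $j:X_0(p)\to\mathbb P^1$. The map $j$ has degree $p+1$ and a pole of order $p$. This gives the first assertion.

The zeros of $j$ have order 1 or 3. The number of simple zeros is $0$ for $p=2$, is $1$ for $p=3$, and is at most $2$ otherwise. So it is at most $p-2$. At a fibre of type II we have ${\rm ord}\,J\equiv1\pmod 3$, so such a fibre lies over a simple zero of $j$. The number $s$ of these fibres therefore satisfies $s\le(p-2)d$.

Write the Euler number of each fibre as $k+\epsilon$, where $k\ge0$ is the pole order of $J$. Then $\sum\epsilon=24-(p+1)d$, and $\epsilon=2$ for type II. By Kodaira's table, every other fibre contributes at least $\max(k-1,0)+\epsilon/3$ to $r$. The points over the pole of order $p$ give $\sum\max(k-1,0)\ge(p-1)d$. Hence
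$$r\ge(p-1)d+\frac{24-(p+1)d-2(p-2)d}{3}=8 .\qquad∎$$

**Proof of (1).** In rank two, (F3) is automatic. So the proof of Lemma 2.1 shows that the local systems $p_i^*V_i$ on $Z^\circ$ are irreducible. By Schur's lemma, $g$ is a scalar multiple of a rational isomorphism. After rescaling $\sigma_2$, the map $\phi$ is a $\mathbb Q$-equivalence.

Section 5.2 gives isogenies to $\hat X\to\hat B\cong\mathbb P^1$ with $\xi_1=\xi_2\phi$. Terminal surfaces are smooth, so $\hat X$ is a K3 surface.

Apply Lemma 5.1 to the identity of $B_i$ and the lattice $\xi_i^*\hat\Lambda$. This gives an elliptic K3 surface $X_i'\to B_i$ with a strict isogeny to $\hat X$. Its functional invariant is $\hat J\circ\xi_i$, and this has degree at most the Euler number 24. So $\deg\xi_i\le24$.

For sharpness, note that the Weierstrass coefficients $a,b$ are constant multiples of $\sum_{\lambda\in\Lambda\setminus0}\lambda^{-4}$ and $\sum_{\lambda\in\Lambda\setminus0}\lambda^{-6}$. They are holomorphic sections of $T_{\mathbb P^1}^{\otimes4}$ and $T_{\mathbb P^1}^{\otimes6}$. When the lattice is pulled back along a map with ramification index $e$, the new coefficients satisfy
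$${\rm ord}\,a'-4=e({\rm ord}\,a-4),\qquad{\rm ord}\,b'-6=e({\rm ord}\,b-6). \tag{4}$$

Let $X_2$ be the nonisotrivial K3 surface
$$y^2=x^3+t^3(t-1)^3x+t^4(t-1)^5 .$$
The orders of $(a,b)$ at $0,1,\infty$ are $(3,4),(3,5),(2,3)$. Let $\psi:\mathbb P^1\to\mathbb P^1$ be the octahedral cover, of degree 24, with indices $3,4,2$ over these points. By (4), the pulled-back orders are $(1,0),(0,2),(0,0)$. So $\psi^*\Lambda_2$ is the lattice of an elliptic K3 surface $X_1$. If $\phi$ is a branch of $\psi$, then $\xi_1=\xi_2\phi$ forces $\deg\xi_1\ge24$.

**Proof of (2).** Apply (4) to $X_i'\dashrightarrow\hat X$. At a branch point of $\xi_i$, it gives ${\rm ord}\,\hat a\ge2$ and ${\rm ord}\,\hat b\ge3$. So the fibre of $\hat X$ there is of starred type, as in [HZ, Theorem 1.13]. In particular, it has nontrivial monodromy and at least five components.

The curve $\hat B$ and the local system $\hat\Lambda_{\mathbb Q}$ depend only on $f_1$, since they agree with those constructed from $f_1$ alone. So $\xi_2$ has degree at most 24 and is branched inside a fixed finite set. There are finitely many such covers.

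Each cover determines the isogeny class of the generic fibre of $f_2$. Two members of that class are related by a cyclic isogeny, of some degree $N$. Then $J_2$ factors through $X_0(N)$, so $N\le\deg J_2\le24$. This leaves finitely many possibilities.

**Proof of (3).** Suppose first that $\rho(X_1)\le9$. A dominant rational map of projective K3 surfaces identifies their rational transcendental Hodge structures, so $\rho(\hat X)=\rho(X_1)\le9$.

We argue as in [HZ, Theorem 1.14]. If $\deg\xi_i>1$, then $\xi_i$ has at least two branch points. So $\hat X$ has two starred fibres, and $\rho(\hat X)\ge10$, a contradiction. Hence both $\xi_i$ are isomorphisms. Thus $\phi$ extends to an isomorphism of the bases, under which the generic fibres are isogenous. In the semistable case, Theorem C gives the same conclusion.

Choose a cyclic isogeny between the generic fibres. If its degree exceeded one, the generic fibre of $f_1$ would have an isogeny of prime degree. Lemma 7.1 excludes this under either hypothesis. So the generic fibres are isomorphic, and hence so are their relatively minimal models $X_1$ and $X_2$. ∎
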